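\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dai}{\maltese}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\app}[3]{#1\,|\,\overline{#2}\langle #3\rangle}
\newcommand{\call}[2]{#1\,|\,\overline{#2}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}[2]{#1\,|\,\mathord{\downarrow}\langle #2\rangle}
\newcommand{\conv}{\mathord{\Downarrow}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\bS}{\mathbf S}
\newcommand{\bU}{\mathbf U}

\title{Interactive completeness for second-order logic}
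\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Basaldella and Terui proved an interactive form of G\"odel's
completeness theorem in ludics: a proof attempt either has a finite
derivation or is defeated by a model. Their logic is propositional and has
no variables. They asked for an extension to variables, second-order
quantifiers and nonlogical axioms, and for an interactive account of
incompleteness.

We prove completeness for proofs for all sequents of second-order predicate
logic, with nonlogical axioms and unrestricted impredicative quantifiers.
Quantifiers are intersections over a Henkin family of behaviours, and models
may make existential as well as universal choices. We then show that, with
the original designs and intersections over all behaviours, the validity of
finite proof attempts encodes Tarskian second-order truth. Finally, for
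second-order propositional logic with safety in place of termination, we
prove a completeness theorem for quantification over all behaviours:
existential quantifiers have witnesses, and every invalid proof attempt is
defeated by a finite, derivable countermodel.
\end{abstract}

\section*{Introduction}

Second-order logic has two semantics, and they give opposite answers to the
question of completeness. If the quantifiers range over all relations, then
by G\"odel's incompleteness theorem no effective proof system is complete.
If they range over a family of relations closed under definitions, then
Henkin's theorem \cite{Henkin} restores the alternative known from
first-order logic. For every sentence $A$,
\begin{center}
\emph{either $A$ has a proof,\quad or some Henkin structure refutes $A$.}
\end{center}

Both facts are about provability. Basaldella and Terui \cite{BT} showed that
Girard's \emph{ludics} \cite{Locus} supports such an alternative for
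individual proofs. Proof attempts and models are infinite terms called
\emph{designs}, which interact by normalization, and formulas denote sets of
designs called \emph{behaviours}. Their theorem says that, for every formula
$A$ and every proof attempt $D$,
\begin{center}
\emph{either $D$ is a proof of $A$,\quad or some model of $A^\bot$ defeats $D$.}
\end{center}
Finiteness of proofs is a conclusion of this theorem, not a hypothesis. Its
formulas, however, are built from propositional constants only. At the end
of \cite{BT}, the authors propose to add variables, second-order quantifiers
and nonlogical axioms, and hope to account for G\"odel's incompleteness
phenomenon in this way.

Girard's own completeness theorem \cite{Locus} allows second-order
quantifiers, but only in $\Pi^1$ formulas. The completeness theorems for the
usual realizability semantics of System~F \cite{FN,Pistone} are similarly
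confined to types whose quantifiers are positive. In both cases a cut-free
proof never instantiates a second-order quantifier. Three obstacles appear
once it does.
\begin{description}
\item[Hidden witnesses:] A quantifier of ludics is an intersection, so a
design does not record how it is instantiated. Proof search is then
nondeterministic, and its failure is no longer shown by a single branch.
\item[Impredicativity:] An instance of $\forall X.A$ may be larger than
$\forall X.A$. One cannot verify a countermodel by induction on the formulas
met during proof search.
\item[Incompleteness:] Quantification over all behaviours validates designs
that have no derivation.
\end{description}

This paper proves three theorems.
\begin{description}
\item[Completeness for proofs:] The alternative of \cite{BT} holds for every
sequent of second-order predicate logic, with countably many axioms, when
the quantifiers range over Henkin families of behaviours
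(Theorem~\ref{t-main}). We assume no finiteness or uniformity of proof
attempts. The new ingredient is \emph{existential} choice in models. It lets
a type checker for the whole calculus be written as a design, which then
turns out to be a model of the formula being checked. One such model defeats
all failed attempts at once.
\item[Incompleteness:] Keep the designs of \cite{BT}, let the quantifiers
range over all behaviours, and allow binary intersection. Then every
classical second-order sentence $\varphi$ translates into a finite cut-free
proof attempt which is valid over a given domain exactly when $\varphi$ is
true there (Theorem~\ref{t-tarski}).
\item[Finite countermodels:] For second-order propositional logic and the
safety orthogonality of \cite{BTinf}, quantification over all behaviours has
a completeness theorem in the opposite direction. A proof attempt is either
valid or defeated by a finite, derivable countermodel. The existential
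quantifier is moreover internally complete (Theorem~\ref{t-finite}).
\end{description}

Section~\ref{s-designs} introduces designs with both kinds of choice, and
Section~\ref{s-beh} interprets second-order formulas as behaviours. The
three theorems are proved in Sections~\ref{s-comp}, \ref{s-incomp}
and~\ref{s-finite}. Section~\ref{s-concl} discusses related work and what
remains open.

\section{Designs}\label{s-designs}

\subsection{Syntax}

We use Terui's term syntax \cite{Terui}, with the conjunction of \cite{BT}
and a dual disjunction. A \emph{signature} is a countable set of
\emph{names}, each with an arity. We fix a signature $\cA$ with names of
every arity, among them a nullary name $*$, a unary name $\up$ and a binary
name $\wp$. Proofs will be written over $\cA$. Models may use further names,
as Henkin's models use further constants.

\begin{defi}[Designs]
The \textbf{positive designs} $P,Q,R$ and the \textbf{negative designs}
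$N,K,L$ over a signature are generated coinductively by
\[
\begin{array}{rcl}
P &::=& \app{N_0}{a}{N_1,\dots,N_n}\ \ \big|\ \ \bigwedge_{j\in J}P_j
        \ \ \big|\ \ \bigvee_{j\in J}P_j,\\[2pt]
N &::=& x\ \ \big|\ \ \sum a(\vec x).P_a .
\end{array}
\]
Here $n$ is the arity of $a$, the set $J$ is countable, and an
\emph{abstraction} $\sum a(\vec x).P_a$ has one component for each name.
We write $\dai$ for the empty conjunction and $\Omega$ for the empty
disjunction.
\end{defi}

Designs are taken up to renaming of bound variables. The supply of design
variables is uncountable, so fresh ones always exist. Components that are
not displayed are $\Omega$. In this way a design over $\cA$ is also a design
over any larger signature. We write $\mathord{\downarrow}$ for
$\overline{\up}$. A \emph{cut} is a design
$\app{(\sum a(\vec x).P_a)}{b}{\vec K}$, and its \emph{reduct} is
$P_b[\vec K/\vec x]$.

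A design is \textbf{conjunctive} if all its disjunctions are empty, and
\textbf{finite} if it has finitely many nodes other than $\Omega$.

\begin{defi}[Proof attempts]
A \textbf{proof attempt} is a design over $\cA$ that contains no
conjunction, not even $\dai$, and no disjunction other than $\Omega$.
\end{defi}

A proof attempt may be infinite. It may contain cuts, and it may use
variables as arguments.

\subsection{Convergence}

\begin{defi}[Convergence]
The predicate $P\conv$ on closed positive designs is defined inductively:
\begin{itemize}
\item a conjunction converges if all its conjuncts converge;
\item a disjunction converges if one of its disjuncts converges;
\item a cut converges if its reduct converges.
\end{itemize}
The \emph{height} of a convergent design is the ordinal stage at which it
enters this definition.
\end{defi}

For conjunctive designs, open or closed, write $P\to Q$ if $Q$ is a conjunct
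or the reduct of $P$. A closed conjunctive design converges exactly when no
reduction sequence from it is infinite or ends in $\Omega$. This is the
notion of convergence in \cite{BT}.

We shall use one evident property of reduction. If $\sigma$ is a
substitution, then a reduction sequence from $Q\sigma$ is the
$\sigma$-instance of a reduction sequence from $Q$, up to the first moment
when the latter reaches a design $\app{x}{a}{\vec K}$ with a variable in
head position.

\section{Behaviours}\label{s-beh}

We recall orthogonality in \ref{ss-orth}, introduce formulas in
\ref{ss-form} and interpret them in \ref{ss-struct}.

\subsection{Orthogonality}\label{ss-orth}

A \emph{universe} is either the set of all designs, or the set of all
conjunctive designs, over a signature containing $\cA$. Fix a universe and a
variable $x_0$. A positive design $Q$ is \emph{atomic} if it has no free
variable other than $x_0$. We then write $Q[N]$ for $Q[N/x_0]$.

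\begin{defi}[Behaviours]
An atomic positive design $Q$ and a closed negative design $N$ are
\textbf{orthogonal} if $Q[N]\conv$. For a set $\mathbf X$ of designs of
either kind, $\mathbf X^\bot$ is the set of designs of the other kind that
are orthogonal to all its members. A \textbf{behaviour} is a set $\bS$ of
closed negative designs with $\bS=\bS^{\bot\bot}$.
\end{defi}

The orthogonal of any set of atomic positive designs is a behaviour, and
behaviours are closed under intersection. We name only the negative
behaviours, the positive ones being their orthogonals. Unlike \cite{BT}, we
do not require the designs involved to be total, cut-free or identity-free.
This spares us the use of normal forms.

\subsection{Second-order formulas}\label{ss-form}

Fix countably many function symbols. There are denumerably many individual
variables $i$, and denumerably many predicate variables $X$ of each arity.
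We use $\xi,\zeta$ for variables of any of these sorts, and $t$ for terms.
Free predicate variables serve as predicate symbols.

\begin{defi}[Formulas]
Formulas are defined inductively, up to renaming of bound variables, by
\[
A,B\ ::=\ X(\vec t\,)\ \ \big|\ \ \{a(\vec B_a)\}_{a\in I}\ \ \big|\ \
\forall\xi.A\ \ \big|\ \ A\cap B .
\]
In a \emph{connective} $\{a(\vec B_a)\}_{a\in I}$, the set $I\subseteq\cA$
is finite, and the length of the list $\vec B_a$ is the arity of $a$.
\end{defi}

A connective reads as $\bigwedge_{a\in I}\neg(B_{a,1}\wedge\dots\wedge
B_{a,n})$. It is a negative logical connective of \cite{BT}, applied to the
orthogonals of the $B_{a,k}$. We abbreviate
\[
\top:=\{\,\},\qquad U:=\{*()\},\qquad \neg A:=\{\up(A)\},\qquad
A\Rightarrow B:=\{\wp(A,\neg B)\}.
\]
Existential quantification is expressed by $\neg\forall\xi.\neg A$. Binary
intersection is the quantifier over a two-element set. It is optional:
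Sections~\ref{s-beh} and~\ref{s-comp} can be read throughout either with or
without it.

A \emph{witness} $W$ for an individual variable is a term. A witness for a
$k$-ary predicate variable is an expression $\lambda i_1\dots i_k.C$, where
$C$ is any formula. The substitution $A[W/\xi]$ is the usual one. A
predicate variable $X$ is identified with the witness
$\lambda\vec\imath.X(\vec\imath\,)$.

\subsection{Structures}\label{ss-struct}

A \emph{prestructure} consists of a universe, a nonempty domain $E$
interpreting the function symbols, and, for each $k$, a nonempty set $\cH_k$
of functions from $E^k$ to behaviours. A \emph{valuation} $\rho$ sends
individual variables into $E$ and $k$-ary predicate variables into $\cH_k$.
Put
\[
\begin{array}{rcl}
\sem{X(\vec t\,)}\rho &:=& \rho(X)(\sem{\vec t\,}\rho),\\[2pt]
\sem{\{a(\vec B_a)\}_{a\in I}}\rho &:=&
 \{\app{x_0}{a}{\vec K} : a\in I,\ K_k\in\sem{B_{a,k}}\rho
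 \text{ for all }k\}^\bot,\\[2pt]
\sem{\forall\xi.A}\rho &:=& \bigcap_F\ \sem{A}\rho[F/\xi],\\[2pt]
\sem{A\cap B}\rho &:=& \sem A\rho\cap\sem B\rho,
\end{array}
\]
where $F$ ranges over $E$ or $\cH_k$, according to the sort of $\xi$. All
these sets are behaviours. We also apply connectives directly to behaviours,
as in $\neg\bS$.

\begin{defi}[Structures]
A prestructure is a \textbf{(Henkin) structure} if, for every witness
$W=\lambda i_1\dots i_k.C$ and every valuation $\rho$, the function
$\sem W\rho:\vec e\mapsto\sem C\rho[\vec e/\vec\imath\,]$ belongs to
$\cH_k$. A structure is \textbf{full} if each $\cH_k$ contains all functions
from $E^k$ to behaviours. It is \textbf{conjunctive} if its universe is.
\end{defi}

In a structure, an induction on $A$ gives the usual substitution property:
\begin{equation}\label{e-subst}
\sem{A[W/\xi]}\rho=\sem A\rho[\sem W\rho/\xi].
\end{equation}

A \emph{context} $\Gamma$ is a countable set of declarations $x:A$ with
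distinct design variables. We require that infinitely many logical variables
of each sort are not free in $\Gamma$. Infinite contexts represent theories
with nonlogical axioms. A \emph{sequent} has the form $\Gamma\vdash P$ or
$\Gamma\vdash N:A$, where $P$ or $N$ is a proof attempt whose free variables
are declared in $\Gamma$. Our $x:A$ would be written $x:A^\bot$ in the
one-sided notation of \cite{BT}.

\begin{defi}[Validity]
The sequent $\Gamma\vdash P$ is \textbf{valid} in a structure if
$P\sigma\conv$ for every valuation $\rho$ and every substitution $\sigma$
such that $\sigma(x)\in\sem B\rho$ for all $x:B$ in $\Gamma$. The sequent
$\Gamma\vdash N:A$ is valid if $N\sigma\in\sem A\rho$ for all such $\rho$
and $\sigma$.
\end{defi}

\section{Proof system and completeness for proofs}\label{s-comp}

We give the proof system in \ref{ss-system}, check its soundness in
\ref{ss-sound} and prove the main theorem in \ref{ss-main}.

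\subsection{Proof system}\label{ss-system}

A hypothesis is used by instantiating it until an atom or a connective
appears. We record the possible outcomes.

\begin{defi}[Clauses]
A \textbf{clause} is an atomic formula $p$ or an expression $a(\vec B)$. The
sets $\cl(A)$ of clauses form the least family such that
\[
\begin{array}{ll}
p\in\cl(p), &
b(\vec B_b)\in\cl(\{a(\vec B_a)\}_{a\in I})\text{ for }b\in I,\\[2pt]
\cl(A)\cup\cl(B)\subseteq\cl(A\cap B),\quad &
\cl(A[W/\xi])\subseteq\cl(\forall\xi.A)\text{ for every witness }W.
\end{array}
\]
\end{defi}

A sequent is \emph{derivable} if it has a finite derivation by the following
rules.
\begin{gather*}
\frac{\Gamma\vdash N_1:B_1\quad\cdots\quad\Gamma\vdash N_n:B_n}
     {\Gamma\vdash\app{x}{a}{N_1,\dots,N_n}}\,(\mathrm{pos})
\quad\text{if $x:A\in\Gamma$ and $a(\vec B)\in\cl(A)$}\\[6pt]
\frac{}{\Gamma\vdash x:p}\,(\mathrm{ax})
\quad\text{if $x:A\in\Gamma$ and $p\in\cl(A)$}\\[6pt]
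\frac{\{\Gamma,\vec y:\vec B_a\vdash\app{N}{a}{\vec y}\}_{a\in I}}
     {\Gamma\vdash N:\{a(\vec B_a)\}_{a\in I}}\,(\mathrm{neg})
\qquad
\frac{\Gamma\vdash P_b[\vec K/\vec x]}
     {\Gamma\vdash\app{(\sum a(\vec x).P_a)}{b}{\vec K}}\,(\mathrm{red})\\[6pt]
\frac{\Gamma\vdash N:A}{\Gamma\vdash N:\forall\xi.A}\,(\forall)
\qquad
\frac{\Gamma\vdash N:A\qquad\Gamma\vdash N:B}{\Gamma\vdash N:A\cap B}\,(\cap)
\end{gather*}
In (neg) the variables $\vec y$ are fresh. In $(\forall)$ the variable $\xi$
is not free in $\Gamma$.

For a cut-free proof attempt, (red) occurs only directly above (neg), where
it opens an abstraction. On formulas built from connectives alone, and on
the proofs of \cite{BT}, we thus get the system of \cite{BT}.

In general, erasing the designs makes (red) a mere repetition. Without
$\cap$, what remains is a cut-free focused calculus for second-order logic
with negation, conjunction and $\forall$, the target of the negative
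translation of classical logic. With the designs, it is a
continuation-passing form of Curry-style System~F, with individual
quantifiers and $\eta$-expansion.

\begin{exa}
An induction on $B$ shows that $\Gamma,x:A\vdash x:B$ is derivable whenever
$\cl(B)\subseteq\cl(A)$. In particular, identities are derivable at all
formulas. Let $C=\forall X.(X\Rightarrow X)$. Then the self-application
$x:C,\ k:\neg C\vdash\app{x}{\wp}{x,k}$ is derivable, with $C$ itself as the
witness for $X$.
\end{exa}

\subsection{Soundness}\label{ss-sound}

\begin{thm}[Soundness]\label{t-sound}
A derivable sequent is valid in every structure.
\end{thm}

\begin{proof}
By \eqref{e-subst}, we have
$\sem{\forall\xi.A}\rho\subseteq\sem{A[W/\xi]}\rho$. An induction on the
definition of $\cl$ therefore gives
\[
\sem A\rho\subseteq\sem p\rho\ \text{ if }p\in\cl(A),\qquad
\sem A\rho\subseteq\sem{\{a(\vec B)\}}\rho\ \text{ if }a(\vec B)\in\cl(A).
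\]
Now argue by induction on the derivation. These two inclusions handle (ax)
and (pos). The premises of (neg) say that $\app{N\sigma}{a}{\vec K}$
converges for all $a\in I$ and all $\vec K$ in $\sem{\vec B_a}\rho$, which
is the conclusion. The rule (red) is sound because a cut converges when its
reduct does. For $(\forall)$, changing $\rho$ at $\xi$ does not change the
interpretation of $\Gamma$, so $N\sigma$ lies in every member of the
intersection. The case $(\cap)$ is immediate.
\end{proof}

\subsection{Completeness for proofs}\label{ss-main}

\begin{thm}[Completeness for proofs]\label{t-main}
There is a structure $\mathfrak C$ such that, for every sequent, the
following are equivalent:
\begin{enumerate}
\item the sequent is derivable;
\item it is valid in every structure;
\item it is valid in $\mathfrak C$.
\end{enumerate}
\end{thm}

In \cite{BT}, a countermodel is read off an open branch of the proof search.
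Here a failed attempt must be refuted for every choice of witnesses. We
therefore let the countermodel carry out the search itself. It makes an
existential choice where a derivation chooses witnesses, and a universal
choice where a derivation has several premises or an eigenvariable.

Let $\cA^+$ be $\cA$ with a new nullary name for each atomic formula $p$. We
denote this name by $p$ as well, and regard the clause $p$ as $p()$. Every
clause now has the form $a(\vec B)$ with $a\in\cA^+$. For each formula $A$
we define, by corecursion, a closed negative design $\cM_A$ and an atomic
positive design $\cT_A$ over $\cA^+$:
\[
\cM_A:=\sum a(\vec y).\bigvee_{a(\vec B)\in\cl(A)}\ \bigwedge_k\
\cT_{B_k}[y_k],
\]
\[
\begin{array}{rclrcl}
\cT_p&:=&\call{x_0}{p},&
\cT_{\{a(\vec B_a)\}_{a\in I}}&:=&
 \bigwedge_{a\in I}\app{x_0}{a}{\cM_{B_{a,1}},\dots,\cM_{B_{a,n}}},\\[4pt]
\cT_{A\cap B}&:=&\cT_A\wedge\cT_B,\quad&
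\cT_{\forall\xi.A}&:=&\bigwedge_\zeta\cT_{A[\zeta/\xi]}.
\end{array}
\]
In the last equation, $\zeta$ ranges over all variables of the sort of
$\xi$. The design cannot know which variable is fresh, so it tries them all.
Every recursive call lies under a constructor and all index sets are
countable, so these equations do define designs.

\begin{exa}
Omitting unary conjunctions, we have
\[
\cM_{\forall i.\neg X(i)}=\up(y).\textstyle\bigvee_t\call{y}{X(t)},
\qquad
\cM_{\forall X.(X\Rightarrow X)}=
\wp(y,k).\textstyle\bigvee_B\bigl(\cT_B[y]\wedge\dn{k}{\cM_B}\bigr).
\]
In the second design, $B$ ranges over all formulas, including
$\forall X.(X\Rightarrow X)$.
\end{exa}

We next choose the range of the quantifiers so that these designs become
models.

\begin{defi}[The canonical prestructure]
Take the universe of all designs over $\cA^+$, and let $E$ be the algebra of
all terms. A behaviour $\bS$ \textbf{fits} a formula $A$ if
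\begin{enumerate}
\item[(a)] $\cT_A\in\bS^\bot$, and
\item[(b)] $\cM_C\in\bS$ for every formula $C$ with
$\cl(A)\subseteq\cl(C)$.
\end{enumerate}
A function $F$ from $E^k$ to behaviours fits the witness
$\lambda\vec\imath.A$ if $F(\vec t\,)$ fits $A[\vec t/\vec\imath\,]$ for all
terms $\vec t$. A term fits only itself. Let $\cH_k$ be the set of functions
that fit some $k$-ary witness, and call the result $\mathfrak C$.
\end{defi}

For a predicate variable $X$, put $\rho_0(X)(\vec t\,):=\{\cT_{X(\vec
t\,)}\}^\bot$. This function fits $X$. Indeed, (a) is clear, and (b) holds
because $\call{\cM_C}{p}$ converges when $p\in\cl(C)$. Hence each $\cH_k$ is
nonempty. With $\rho_0(i):=i$, we get a valuation such that $\rho_0(\zeta)$
fits $\zeta$ for every variable $\zeta$.

The theorem rests on two lemmas. The first is proved by induction on
formulas. As in Girard's method of candidates \cite{GirardThesis}, the
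witnesses are kept in a substitution, so their size plays no part in the
induction.

\begin{lem}\label{l-fit}
Let $\theta$ be a substitution of witnesses, and let $\rho$ be a valuation
in $\mathfrak C$ such that $\rho(\xi)$ fits $\theta(\xi)$ for each $\xi$
free in $A$. Then $\sem A\rho$ fits $A\theta$.
\end{lem}

\begin{proof}
By induction on $A$, for all $\theta$ and $\rho$.

\emph{Atoms.} Let $A=X(\vec t\,)$ and $\theta(X)=\lambda\vec\imath.B$. The
value of a term $t$ under $\rho$ is $t\theta$. So
$\sem A\rho=\rho(X)(\vec t\theta)$, which fits
$B[\vec t\theta/\vec\imath\,]=A\theta$.

\emph{Connectives.} Let $A=\{a(\vec B_a)\}_{a\in I}$. By part (b) of the
induction hypothesis, $\cM_{B_{a,k}\theta}\in\sem{B_{a,k}}\rho$. Hence, for
$N\in\sem A\rho$, each conjunct of $\cT_{A\theta}[N]$ converges. This proves
(a).

For (b), let $\cl(A\theta)\subseteq\cl(C)$, let $a\in I$, and let
$K_k\in\sem{B_{a,k}}\rho$ for all $k$. Since $a(\vec B_a\theta)\in\cl(C)$,
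the reduct of $\app{\cM_C}{a}{\vec K}$ has the disjunct
$\bigwedge_k\cT_{B_{a,k}\theta}[K_k]$. This disjunct converges by part (a)
of the induction hypothesis. So $\cM_C\in\sem A\rho$.

\emph{Quantifiers.} Let $A=\forall\xi.B$, with $\xi$ renamed so that
$A\theta=\forall\xi.B\theta$. By the induction hypothesis,
\begin{equation}\label{e-ih}
\sem B\rho[F/\xi]\text{ fits }B\theta[W/\xi]\quad\text{whenever $F$ fits $W$.}
\end{equation}
For (a), let $N\in\sem A\rho$ and let $\zeta$ be a variable of the sort of
$\xi$. Then $N\in\sem B\rho[\rho_0(\zeta)/\xi]$, so
$\cT_{B\theta[\zeta/\xi]}[N]$ converges by \eqref{e-ih}. Thus every conjunct
of $\cT_{A\theta}[N]$ converges.

For (b), let $\cl(A\theta)\subseteq\cl(C)$ and let $F$ be in the range of
the quantifier. By the definition of $\mathfrak C$, it fits some witness
$W$. Since $\cl(B\theta[W/\xi])\subseteq\cl(A\theta)\subseteq\cl(C)$, we get
$\cM_C\in\sem B\rho[F/\xi]$ from \eqref{e-ih}. As $F$ was arbitrary,
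$\cM_C\in\sem A\rho$.

\emph{Intersections.} Let $A=B_1\cap B_2$. A member of $\sem A\rho$ is
orthogonal to both $\cT_{B_j\theta}$, hence to their conjunction. If
$\cl(A\theta)\subseteq\cl(C)$, then $\cl(B_j\theta)\subseteq\cl(C)$ for
$j=1,2$, so $\cM_C$ lies in both $\sem{B_j}\rho$.
\end{proof}

The second lemma turns a convergent interaction into a derivation. Let
$\sigma_\Gamma$ be the substitution that sends $x$ to $\cM_A$ for each
$x:A$ in $\Gamma$.

\begin{lem}\label{l-read}
Let $\Gamma\vdash P$ and $\Gamma\vdash N:A$ be sequents.
\begin{enumerate}
\item If $P\sigma_\Gamma$ converges, then $\Gamma\vdash P$ is derivable.
\item If $\cT_A[N\sigma_\Gamma]$ converges, then $\Gamma\vdash N:A$ is
derivable.
\end{enumerate}
\end{lem}

\begin{proof}
We prove both parts, for all sequents, by induction on the height of the
convergent design.

(1) The design $P$ is not $\Omega$. If it is a cut, then its reduct $P'$ is
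a proof attempt and $P'\sigma_\Gamma$ is the reduct of $P\sigma_\Gamma$. We
apply the induction hypothesis and (red).

Otherwise $P=\app{x}{a}{\vec N}$ with $a\in\cA$ and $x:A$ in $\Gamma$. The
reduct of $P\sigma_\Gamma$ is
\[
\bigvee_{a(\vec B)\in\cl(A)}\ \bigwedge_k\ \cT_{B_k}[N_k\sigma_\Gamma].
\]
So, for some $a(\vec B)\in\cl(A)$, all the designs
$\cT_{B_k}[N_k\sigma_\Gamma]$ converge with smaller height. We apply the
induction hypothesis and (pos).

(2) We distinguish four cases.
\begin{itemize}
\item Let $A$ be an atom $p$, so that $\call{N\sigma_\Gamma}{p}$ converges.
An abstraction over $\cA$ has $\Omega$ at the name $p$. Hence $N$ is a
variable $x$, say with $x:C$ in $\Gamma$. Convergence of $\call{\cM_C}{p}$
means that $p\in\cl(C)$, so (ax) applies.
\item Let $A=\{a(\vec B_a)\}_{a\in I}$. For $a\in I$, put
$\Gamma_a:=\Gamma,\vec y:\vec B_a$ with $\vec y$ fresh. The conjunct of
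index $a$ is exactly $(\app{N}{a}{\vec y})\sigma_{\Gamma_a}$, and it has
smaller height. Part (1) gives the premises of (neg).
\item Let $A=\forall\xi.B$. Choose $\zeta$ free in neither $\Gamma$ nor $A$.
The conjunct $\cT_{B[\zeta/\xi]}[N\sigma_\Gamma]$ has smaller height, so
$\Gamma\vdash N:B[\zeta/\xi]$ is derivable. We conclude by $(\forall)$.
\item If $A$ is an intersection, the two conjuncts give the premises of
$(\cap)$.
\end{itemize}
Each step combines finitely many finite derivations, so the result is
finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
We first check that $\mathfrak C$ is a structure. Let $\rho$ be a valuation
and $W=\lambda\vec\imath.C$ a witness. For each $\xi$ free in $W$, choose a
witness $\theta(\xi)$ that $\rho(\xi)$ fits, and rename $\vec\imath$ apart
from these witnesses. By Lemma~\ref{l-fit}, the behaviour
$\sem C\rho[\vec t/\vec\imath\,]$ fits $C\theta[\vec t/\vec\imath\,]$ for
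all $\vec t$. So $\sem W\rho$ fits $\lambda\vec\imath.C\theta$ and belongs
to $\cH_k$.

Now (1) implies (2) by Theorem~\ref{t-sound}, and (2) implies (3). Assume
(3). Lemma~\ref{l-fit}, with $\rho_0$ and the identity substitution, gives
\begin{equation}\label{e-models}
\cM_A\in\sem A\rho_0\qquad\text{and}\qquad\cT_A\in(\sem A\rho_0)^\bot
\qquad\text{for every formula }A.
\end{equation}
We may therefore apply validity to $\rho_0$ and $\sigma_\Gamma$. According
to the form of the sequent, we find that $P\sigma_\Gamma$ or
$\cT_A[N\sigma_\Gamma]$ converges. Lemma~\ref{l-read} yields (1).
\end{proof}

\begin{cor}\label{c-main}\leavevmode
\begin{enumerate}
\item \emph{(Uniform countable countermodels.)} The models $\sigma_\Gamma$
defeat every $P$ for which $\Gamma\vdash P$ is not derivable. They are
countable, cut-free, and linear in the sense of \cite{BT}.
\item \emph{(First-order logic.)} A sequent without predicate quantifiers is
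derivable if and only if it is valid in all full structures.
\item \emph{(Cut.)} Let $\Gamma\vdash K:B$ be derivable. If
$\Gamma,x:B\vdash P$ is derivable, then so is $\Gamma\vdash P[K/x]$. The
same holds for sequents $\Gamma,x:B\vdash N:A$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from \eqref{e-models} and Lemma~\ref{l-read}. Linearity
holds because all the arguments occurring in $\cM_A$ are closed. In (2), the
interpretation does not depend on the sets $\cH_k$, so \eqref{e-models}
holds for the formulas of the sequent in the full structure with the
universe and domain of $\mathfrak C$. For (3), validity is plainly closed
under these substitutions.
\end{proof}

With the designs erased, part (3) is cut elimination for the second-order
calculus, that is, a form of Takeuti's conjecture.

\section{Incompleteness}\label{s-incomp}

We now return to the conjunctive designs of \cite{BT}, and use the language
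with $\cap$. In \ref{ss-truth} we show that interaction in conjunctive
structures computes Tarskian truth. In \ref{ss-conseq} we draw the
consequences.

\subsection{Truth as interaction}\label{ss-truth}

Fix a conjunctive structure. Let
$\bU:=\sem U=\{N:\call{N}{*}\text{ converges}\}$. Each $F\in\cH_k$
determines the relation
\[
\widehat F:=\{\vec e\in E^k:F(\vec e\,)\subseteq\bU\}.
\]
We evaluate classical second-order formulas over $E$ by letting the
predicate quantifiers range over these relations. A valuation $\rho$ induces
a classical valuation $\widehat\rho$. In a full structure every relation
arises, from a function with values $\bU$ and $\sem\top$. In that case we
obtain the standard semantics of second-order logic.

We write classical formulas with $\neg$, $\wedge$, $\forall$ and
\emph{literals}, which are atoms $p$ and their complements $\bar p$. A
formula has \emph{depth} $n$ if every literal lies under exactly $n$
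negations. Every formula can be effectively rewritten as an equivalent one
that has a depth, by replacing literals $\ell$ with $\neg\bar\ell$ as often
as necessary. Define
\begin{gather*}
p^\star:=(p\Rightarrow U)\cap(U\Rightarrow U),\qquad
\bar p^{\,\star}:=\{\wp(\top,\ \neg p\cap\neg U)\},\\
(\neg\varphi)^\star:=\neg\varphi^\star,\qquad
(\varphi\wedge\psi)^\star:=\varphi^\star\cap\psi^\star,\qquad
(\forall\xi.\varphi)^\star:=\forall\xi.\varphi^\star .
\end{gather*}
Let $O$ be the abstraction whose components are all $\Omega$, and let
$V:=\up(x).\call{x}{*}$. Put
\[
D_0:=\wp(x,k).\dn{k}{x},\qquad
D_1:=\up(f).\app{f}{\wp}{O,V},\qquad
D_{n+2}:=\up(x).\dn{x}{D_n}.
\]
These are closed, finite, cut-free proof attempts.

\begin{thm}[Truth as interaction]\label{t-tarski}
Let $\varphi$ have depth $n$. In every conjunctive structure,
\[
D_n\in\sem{\varphi^\star}\rho\quad\Longleftrightarrow\quad
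\varphi\text{ is true under }\widehat\rho .
\]
\end{thm}

The restriction to conjunctive designs is used only in the following lemma.
It holds because such a design cannot try two actions in parallel.

\begin{lem}\label{l-seq}
Let $\bS$ be a behaviour with $\bS\not\subseteq\bU$. An atomic conjunctive
design $Q$ that is orthogonal to $\bS\cup\bU$ is orthogonal to every closed
negative design.
\end{lem}

\begin{proof}
Take $K\in\bS\setminus\bU$ and $L:=*.\dai\in\bU$. Suppose that $Q$ reduces
to some $\app{x_0}{a}{\vec N}$. If $a\neq *$, then $Q[L]$ reduces to
$\Omega$. If $a=*$, then $Q[K]$ reduces to $\call{K}{*}$, which does not
converge. Both cases contradict the hypothesis. So $x_0$ never comes to head
position, and for every $N$ the reduction sequences from $Q[N]$ correspond
to those from $Q[L]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-tarski}]
Call a behaviour $\bS$ \emph{$n$-true} if $D_n\in\bS$, and \emph{$n$-false}
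if $D_{n+1}\in\neg\bS$. It cannot be both, since
\[
\dn{D_{n+1}}{D_n}\ \to^*\ \dn{D_1}{D_0}\ \to\ \app{D_0}{\wp}{O,V}\ \to\
\dn{V}{O}\ \to\ \call{O}{*}\ \to\ \Omega .
\]
We show by induction on $\varphi$ that $\sem{\varphi^\star}\rho$ is $n$-true
if $\varphi$ is true, and $n$-false otherwise.

\emph{Literals.} Let $\bS=\sem p\rho$. Note that $V\in\neg\bU$.

Suppose first that $\bS\subseteq\bU$. Then $D_0$ lies in
$\bS\Rightarrow\bU$ and in $\bU\Rightarrow\bU$, so $\sem{p^\star}\rho$ is
$0$-true. Also $V\in\neg\bS\cap\neg\bU$. Hence $\app{N}{\wp}{O,V}$ converges
for every $N\in\sem{\bar p^{\,\star}}\rho$, and this behaviour is $0$-false.

Suppose now that $\bS\not\subseteq\bU$. For $N\in\sem{p^\star}\rho$, the
design $\app{N}{\wp}{x_0,V}$ is orthogonal to $\bS\cup\bU$, hence to $O$ by
Lemma~\ref{l-seq}. So $\sem{p^\star}\rho$ is $0$-false. For
$K\in\neg\bS\cap\neg\bU$, the same lemma shows that $\dn{K}{x_0}$ is
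orthogonal to every closed negative design. So
$D_0\in\sem{\bar p^{\,\star}}\rho$.

\emph{Conjunctions and quantifiers.} These are translated by intersections
of behaviours that come from formulas of the same depth $n$. An intersection
of $n$-true behaviours is $n$-true. If one member is $n$-false, then so is
the intersection, because $\neg$ reverses inclusions.

\emph{Negations.} If $\bS$ is $n$-false, then $\neg\bS$ is $(n+1)$-true by
definition. If $\bS$ is $n$-true, then $\dn{K}{D_n}$ converges for every
$K\in\neg\bS$. Hence $D_{n+2}\in\neg\neg\bS$, so $\neg\bS$ is $(n+1)$-false.
\end{proof}

\subsection{Consequences}\label{ss-conseq}

\begin{cor}[Incompleteness]\label{c-incomp}
Consider sequents $\vdash N:A$ in which $N$ is finite and cut-free.
\begin{enumerate}
\item True second-order arithmetic is many-one reducible to validity in a
full conjunctive structure over $(\mathbb N,0,1,+,\times)$. Hence no proof
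system whose set of derivable sequents is recursively enumerable, or even
analytical, is sound and complete for this structure.
\item Standard second-order validity is many-one reducible to validity in
all full conjunctive structures. In particular, some such sequent is valid
in all of them if and only if the continuum hypothesis holds.
\end{enumerate}
\end{cor}

\begin{proof}
Equality is definable in the standard semantics. Both reductions send a
sentence $\varphi$ of depth $n$ to $\vdash D_n:\varphi^\star$. The second
assertion of (1) follows from Tarski's undefinability theorem. For (2),
there is a second-order sentence whose validity is equivalent to the
continuum hypothesis \cite{Vaananen}.
\end{proof}

G\"odel's argument now has an interactive reading. Take a recursively
enumerable system that is sound for the structure in (1). By
diagonalization, there is a sentence $\varphi$, of some depth $n$, which
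asserts that the system does not derive $\vdash D_n:\varphi^\star$. By
soundness and Theorem~\ref{t-tarski}, $\varphi$ is true. So $D_n$ is a
finite proof attempt that the system rejects and that no model defeats.

Theorem~\ref{t-main} departs from this semantics in two ways: it uses Henkin
families, and it uses disjunctions. In the language with $\cap$, neither
change is sufficient alone.

\begin{prop}\label{p-both}\leavevmode
\begin{enumerate}
\item Some underivable sequent is valid in all conjunctive structures.
\item Some underivable sequent is valid in all full structures.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Theorem~\ref{t-tarski}, the sequent
$\vdash D_1:\neg(p^\star\cap\bar p^{\,\star})$ is valid in all conjunctive
structures. A derivation would type $\app{f}{\wp}{O,V}$ by one of the
clauses $\wp(p,\neg U)$, $\wp(U,\neg U)$ and $\wp(\top,\neg p\cap\neg U)$.
This requires $O:p$, $O:U$ or $V:\neg p$ respectively, and none of these is
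derivable.

(2) Let $a$ be a ternary name, let $i_1\neq i_2$, and let $\Gamma$ be
\[
g:\forall X.\{a(X,X,\neg X)\},\quad y_1:Y(i_1),\quad y_2:Y(i_2),\quad
k:\forall i.\neg Y(i).
\]
The sequent $\Gamma\vdash\app{g}{a}{y_1,y_2,k}$ is valid in full structures:
instantiate $X$ by $(\bigcup_e\rho(Y)(e))^{\bot\bot}$. A derivation would
provide a formula $B$ with $\Gamma\vdash y_j:B$ for $j=1,2$ and
$\Gamma\vdash k:\neg B$. The last sequent must come from
$\Gamma,w:B\vdash w:Y(t)$ for some term $t$. By Corollary~\ref{c-main}(3),
we get $\Gamma\vdash y_j:Y(t)$ for $j=1,2$. This forces $i_1=t=i_2$.
\end{proof}

\section{Finite countermodels}\label{s-finite}

In a sequel to \cite{BT}, Basaldella and Terui define orthogonality by
safety instead of termination \cite{BTinf}. We show that, for second-order
propositional logic, quantification over \emph{all} behaviours then has a
completeness theorem of its own. We state it in \ref{ss-safe} and prove it
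in \ref{ss-exist}.

\subsection{Safety}\label{ss-safe}

In this section the universe consists of the conjunctive designs over a
signature with infinitely many nullary names outside $\cA$. A closed
positive design \emph{crashes} if it reduces to $\Omega$, and is \emph{safe}
otherwise. Now $Q$ and $N$ are orthogonal if $Q[N]$ is safe. Behaviours and
the interpretation are defined as before from this relation, and the
quantifiers range over all behaviours. The formulas are
\[
A,B\ ::=\ X\ \ \big|\ \ \forall\vec Y.\{a(\vec B_a)\}_{a\in I},
\]
where $\vec Y$ may be empty. They may use any names of the signature, and
propositional variables from an arbitrarily large supply.

To type countermodels, we allow conjunctive designs in sequents and add four
rules:
\[
\frac{\{\Gamma\vdash P_j\}_{j\in J}}{\Gamma\vdash\bigwedge_{j\in J}P_j}
\qquad
\frac{\Gamma,x:A\vdash P\quad\Gamma\vdash N:A}{\Gamma\vdash P[N/x]}
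\qquad
\frac{\Gamma\vdash P}{\Gamma[B/X]\vdash P}
\qquad
\frac{\Gamma\vdash P}{\Gamma'\vdash Pf}
\]
Here $J$ is finite, and $f$ maps each variable declared in $\Gamma$ to a
variable declared in $\Gamma'$ with the same formula. The new rules are
plainly sound. The proof of Theorem~\ref{t-sound} still applies to the old
ones, since a cut is safe when its reduct is. A \textbf{test} on a finite
context $\Gamma$ is a finite design $R$ such that $\Gamma\vdash R$ is
derivable in the extended system.

\begin{thm}\label{t-finite}\leavevmode
\begin{enumerate}
\item \emph{(Witnesses.)} Let $\vec K$ be closed negative designs. Then
$\app{x_0}{a}{\vec K}$ is orthogonal to
$\sem{\forall\vec Y.\{a(\vec B)\}}\rho$ if and only if there are behaviours
$\vec\bS$ such that $K_k\in\sem{B_k}\rho[\vec\bS/\vec Y]$ for all $k$.
\item \emph{(Finite countermodels.)} Let $N$ be a closed proof attempt and
$A$ a closed formula. Then $N\notin\sem A$ if and only if $R[N]$ crashes for
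some test $R$ on $x_0:A$.
\end{enumerate}
\end{thm}

An existential quantifier is interpreted by the biorthogonal closure of a
union. Part (1) says that this closure adds no new tuple $\vec K$. It is thus
a form of internal completeness, which the existential quantifier lacks in
linear ludics \cite{Locus}. By part (2), non-membership of finite proof
attempts is recursively enumerable when the signature is recursive.

\begin{rem}
The proof of Theorem~\ref{t-tarski} remains correct with ``is safe'' in
place of ``converges''. So part (2) cannot be extended to the language with
individuals and $\cap$.
\end{rem}

\subsection{Model existence}\label{ss-exist}

We adapt the Lindenbaum--Henkin construction, with assertions ``$N$ belongs
to $A$'' in the role of sentences and crashing tests in the role of
refutations.

\begin{defi}[Theories]
A \textbf{theory} over a set $\Xi$ of propositional variables is a set $T$
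of pairs $(N,A)$, where $N$ is a closed negative design and the free
variables of $A$ lie in $\Xi$. A substitution $\sigma$ on $\Gamma$ is
\emph{drawn from} $T$ if $(\sigma(x),A)\in T$ for each $x:A$ in $\Gamma$.
The theory is \textbf{consistent} if $R\sigma$ is safe whenever $R$ is a
test on $\Gamma$ and $\sigma$ is drawn from $T$.
\end{defi}

Consistency has finite character. By Zorn's lemma, every consistent theory
over $\Xi$ extends to a maximal one over $\Xi$. The last of the four new
rules lets us merge and add variables, which gives the following
observation.
\begin{quote}
$(\dagger)$ If $T\cup\{(K_1,B_1),\dots,(K_n,B_n)\}$ is inconsistent, then
$R\sigma[\vec K/\vec y]$ crashes for some test $R$ on a context
$\Gamma,\vec y:\vec B$ and some $\sigma$ on $\Gamma$ drawn from $T$.
\end{quote}
Reserve a variable $X_\bS$ for each behaviour $\bS$. The \emph{diagram} is
the theory
\[
\Delta:=\{(N,X_\bS):N\in\bS\}\ \cup\ \{(K,\neg X_\bS):K\in\neg\bS\},
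\]
where $\bS$ ranges over all behaviours.

\begin{lem}[Model existence]\label{l-exist}
For every consistent theory $T\supseteq\Delta$ there is a valuation $\rho$
such that $\rho(X_\bS)=\bS$ for all $\bS$, and $N\in\sem A\rho$ for all
$(N,A)\in T$.
\end{lem}

\begin{proof}
We may assume that $T$ is maximal over $\Xi$. Put $T_A:=\{N:(N,A)\in T\}$
and $\rho_T(X):=T_X$ for $X\in\Xi$.

Each $T_X$ is a behaviour. Indeed, if $N\notin T_X$, then maximality and
$(\dagger)$ give an atomic design $Q=R\sigma$ such that $Q[N]$ crashes, and
$Q\in T_X^\bot$ by consistency.

Next, $\rho_T(X_\bS)=\bS$. The diagram gives one inclusion. For the other,
let $(N,X_\bS)\in T$ and $Q\in\bS^\bot$. The design $K:=\up(x_0).Q$ lies in
$\neg\bS$, so $(K,\neg X_\bS)\in T$. By consistency, $\dn{K}{N}$ is safe,
and hence so is $Q[N]$. Thus $N\in\bS^{\bot\bot}=\bS$.

It remains to prove that $T_A=\sem A\rho_T$ for all $A$ over $\Xi$. We argue
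by induction on the size of $A$, simultaneously for all $\Xi$ and all
maximal $T\supseteq\Delta$. Variables are immediate. So let
$A=\forall\vec Y.\{a(\vec B_a)\}_{a\in I}$, with $\vec Y$ outside $\Xi$.

\smallskip
\emph{The inclusion $T_A\subseteq\sem A\rho_T$.} Let $N\in T_A$, let
$a\in I$, and let $K_k\in\sem{B_{a,k}}\rho_T[\vec\bS/\vec Y]$ for all $k$.
Let $B'_k$ be $B_{a,k}$ with each $Y_j$ replaced by $X_{\bS_j}$. It is
smaller than $A$, so $(K_k,B'_k)\in T$ by the induction hypothesis. The
design $\app{x}{a}{\vec y}$ is a test on $x:A,\vec y:\vec B'$. Hence
$\app{N}{a}{\vec K}$ is safe.

\smallskip
\emph{The inclusion $\sem A\rho_T\subseteq T_A$.} Let $N\in\sem A\rho_T$.
Let $\cG$ be the set of closed designs
\[
\textstyle\sum_{a\in I}a(\vec y).R_a\sigma,
\]
where each $R_a$ is a test on $\Gamma,\vec y:\vec B_a$, and $\sigma$ is a
substitution on $\Gamma$ drawn from $T$. This set is nonempty, as we may
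take $R_a=\dai$. It is closed under the operation $G_1\wedge G_2$ that forms
the conjunction of the components at each $a\in I$. Replacing occurrences of
$G_1$ or $G_2$ by $G_1\wedge G_2$ preserves crashing, because the reduction
can select the appropriate conjunct each time such an occurrence comes to
head position.

\emph{Claim.} If $Q$ is atomic and $Q[N]$ crashes, then $Q[G]$ crashes for
some $G\in\cG$.

We prove the claim by induction on the length of the reduction to $\Omega$.
If $Q=\Omega$, any $G$ will do. If $Q$ is a conjunction or a cut, the first
step comes from a step $Q\to Q'$, and we apply the induction hypothesis to
$Q'$.

Now let $Q=\app{x_0}{a}{\vec K}$, and let $a(\vec y).P$ be the component of
$N$ at $a$. The atomic design $Q':=P[\vec K/\vec y]$ is such that $Q'[N]$
crashes in fewer steps. So $Q'[G_1]$ crashes for some $G_1\in\cG$. In other
words,
\[
\app{N}{a}{\vec L}\ \text{ crashes, where }\ \vec L:=\vec K[G_1/x_0].
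\]
If $a\notin I$, then $Q[G_1]\to\Omega$ and we are done. Let $a\in I$, and
consider the theory $T\cup\{(L_k,B_{a,k})\}_k$ over $\Xi\cup\{\vec Y\}$.

Suppose that it is consistent, and extend it to a maximal theory $T'$. By
maximality of $T$, the theory $T'$ has no new pair over $\Xi$, so
$\rho_{T'}$ extends $\rho_T$. The main induction hypothesis, applied to
$T'$, gives $L_k\in\sem{B_{a,k}}\rho_{T'}$ for all $k$. Since
$N\in\sem A\rho_T$, the design $\app{N}{a}{\vec L}$ is then safe, a
contradiction.

So the theory is inconsistent. By $(\dagger)$, filling the other components
in $I$ with $\dai$, we obtain $G_2\in\cG$ such that $\app{G_2}{a}{\vec L}$
crashes. For $G:=G_1\wedge G_2$, the design
$Q[G]=\app{G}{a}{\vec K[G/x_0]}$ crashes too. This proves the claim.

Finally, suppose that $(N,A)\notin T$. By maximality and $(\dagger)$, the
design $R\sigma[N]$ crashes for some test $R$ on $\Gamma,x_0:A$ and some
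$\sigma$ drawn from $T$. By the claim, $R\sigma[G]$ crashes for some
$G\in\cG$. Write $G=M\sigma'$, where $M=\sum_{a\in I}a(\vec y).R_a$ and
$\sigma'$ is a substitution on $\Gamma'$ drawn from $T$. We may take
$\Gamma'$ disjoint from $\Gamma$. As $\vec Y$ is not free in
$\Gamma,\Gamma'$, the rules (red), (neg) and $(\forall)$ derive
$\Gamma,\Gamma'\vdash M:A$. So $R[M/x_0]$ is a test on $\Gamma,\Gamma'$, and
it crashes under a substitution drawn from $T$. This contradicts
consistency.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-finite}]
(1) The ``if'' direction holds by definition. For the converse, replace each
free variable $X$ of $\forall\vec Y.\{a(\vec B)\}$ by $X_{\rho(X)}$, taking
$\vec Y$ distinct from the reserved variables. By Lemma~\ref{l-exist}, it
suffices to show that $\Delta\cup\{(K_k,B_k)\}_k$ is consistent. If it is
not, then $(\dagger)$ gives a design $G=a(\vec y).R\sigma$, with $\sigma$
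drawn from $\Delta$, such that $\app{G}{a}{\vec K}$ crashes. By soundness,
$G$ belongs to $\sem{\forall\vec Y.\{a(\vec B)\}}\rho$. This contradicts the
hypothesis.

(2) The ``if'' direction is soundness. Conversely, let $N\notin\sem A$. By
Lemma~\ref{l-exist}, the theory $\Delta\cup\{(N,A)\}$ is inconsistent. So
there are a test $R$ on $\Gamma,x_0:A$ and a substitution $\sigma$ drawn
from $\Delta$ such that $R'\sigma$ crashes, where $R':=R[N/x_0]$. It remains
to replace $\sigma$ by finite, derivable designs.

Each declaration in $\Gamma$ has the form $y:X_\bS$ or $k:\neg X_\bS$. For
the finitely many $\bS$ concerned, choose distinct nullary names $e_\bS$
outside $\cA$ that $R$ does not use, either in an action or in a component
other than $\Omega$. Put
\[
\tau(y):=e_\bS.\dai\ \ \text{for }y:X_\bS,\qquad
\tau(k):=\up(z).\call{z}{e_\bS}\ \ \text{for }k:\neg X_\bS .
\]
Substituting $\{e_\bS()\}$ for $X_\bS$ and using the cut rule, we see that
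$R\tau$ is a test on $x_0:A$. We show that $R\tau[N]=R'\tau$ crashes.

This is clear if $R'\to^*\Omega$. Otherwise $R'$ reduces to a design
$\app{u}{a}{\vec K}$, with $u$ declared in $\Gamma$, whose $\sigma$-instance
crashes. This design, like $R'$, uses none of the names $e_\bS$. Its
$\tau$-instance therefore reduces to $\Omega$, unless it has the form
$\dn{k}{K}$ with $k:\neg X_\bS$. In that case its $\tau$-instance reduces to
$\call{K\tau}{e_\bS}$. This in turn reduces to $\Omega$, unless $K$ is a
variable $y:X_\bS$ with the same $\bS$. But then the $\sigma$-instance is
$\dn{\sigma(k)}{\sigma(y)}$, which is safe by the definition of $\Delta$. So
this last case does not occur.
\end{proof}

\section{Conclusion and related work}\label{s-concl}

We have extended the interactive completeness theorem of Basaldella and
Terui to all of second-order logic. They observed that contraction in proofs
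calls for universal choice in models. Our construction adds a second
correspondence:
\[
\begin{array}{ccc}
\textbf{proofs} && \textbf{models}\\
\textit{contraction} &\rightleftharpoons& \textit{universal choice}\\
\textit{hidden witnesses} &\rightleftharpoons& \textit{existential choice}
\end{array}
\]
Quantification over all behaviours, with conjunctive designs, encodes
second-order truth when individuals and binary intersection are present. For
propositional formulas and safety, it is characterized by finite tests.

Within ludics, Girard's theorem for $\Pi^1$ formulas \cite{Locus} and its
first-order extension by Fleury and Quatrini \cite{FQ} rely on uniformity
conditions and do not treat contraction. Basaldella and Faggian \cite{BF}
treat contraction for finite designs. Baelde, Doumane and Saurin \cite{BDS}
treat fixed points for essentially finite designs. In Theorem~\ref{t-main},
the place of uniformity is taken by names that models may use and proofs may
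not.

Outside ludics, the closest ancestor of Theorem~\ref{t-main} is Mitchell's
completeness theorem for polymorphic type assignment with containment
\cite{Mitchell}. Like Hindley's theorem for simple types \cite{Hindley}, it
is about finite $\lambda$-terms and uses term models. The idea of letting a
quantifier range over all values between a lower and an upper syntactic
bound goes back to the proofs of Takeuti's conjecture
\cite{Tait,Takahashi,Prawitz} and to Girard's candidates
\cite{GirardThesis}. Lemma~\ref{l-fit} follows the form that Okada gave to
this argument in phase semantics \cite{Okada}, where orthogonality is
defined by cut-free provability. Here orthogonality is termination of an
untyped interaction, and the two bounds are given by designs. This is what
makes the theorem apply to individual, possibly infinite, proof attempts.

Existential choice was used to separate B\"ohm trees in \cite{DIV}.
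Zeilberger \cite{Zeilberger} relates derivable subtyping to the absence of
counterexamples, for refinement types in the presence of effects. The link
between parallel choice and the laws satisfied by intersections is familiar
from classical realizability \cite{Miquel}. The sequent in
Proposition~\ref{p-both}(1) is of the same kind as Girard's ``shocking''
equalities \cite{Locus}.

Safety orthogonality for polymorphic types was studied by Vouillon and
Melli\`es \cite{VM}. Theorem~\ref{t-finite}(1) can be read as saying that
every abstract data type that is safe for all its clients has a
representation invariant. It contrasts with the failure of the corresponding
relational principle for termination in a deterministic language
\cite{Pitts}.

We leave two questions open. Proposition~\ref{p-both}(1) uses binary
intersection, and we have not shown that disjunctions are necessary in the
language without it. We have also not determined the exact complexity of
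validity in full conjunctive structures, with termination, for propositional
formulas without $\cap$.

\end{document}
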